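\documentclass{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[small]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Weighted Wedge Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce \emph{weighted wedge codes}. For every $t\le N^{1/3}$, they give binary
linear codes of length $N$ with the $t$-disjoint repair group property ($t$-DRGP) and
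redundancy $t^{1/2+o(1)}\sqrt N$. In this range the best previous exponent of $t$ was
at least $0.807$ for binary codes, and $0.585$ over large alphabets. Our codes also
improve on both kinds of construction for every $t=N^\alpha$ with $1/3<\alpha<1/2$, and
they extend to larger $t$. We show that the exponent $1/2$ cannot be lowered by
wedge-lifted codes, by cyclic codes in characteristic two, or by any choice of weights
in our planar construction.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this work we study how much redundancy a binary code needs if each of its symbols is
to be recoverable in many disjoint ways.

A \emph{code} of length $N$ over an alphabet $\Sigma$ is a set $\cC\subseteq\Sigma^N$.
Its \emph{dimension} is $K=\log_{|\Sigma|}|\cC|$ and its \emph{redundancy} is
$K^\perp=N-K$. We want $K^\perp$ to be small subject to the following form of locality,
which arises in distributed storage and in private information retrieval (PIR).

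\begin{definition}
A code $\cC\subseteq\Sigma^N$ has the \emph{$t$-disjoint repair group property}
($t$-DRGP) if each $i\in[N]$ admits pairwise disjoint sets
$S_1,\dots,S_t\subseteq[N]\setminus\{i\}$ such that, for each $j$, the symbol $w_i$ of
a codeword $w\in\cC$ is a function of $w|_{S_j}$.
\end{definition}

Redundancy $O(t\sqrt N)$ is achievable \cite{FVY15}, and a linear code needs
$\Omega(\sqrt N)$ as soon as $t\ge2$ \cite{RV16,Woo16}. The issue is thus the
dependence on $t$. Hastings, Kanne, Li and Wootters \cite{HKLW21} introduced
\emph{wedge-lifted codes}, and obtained binary codes of redundancy
$t^{\log(2-2^{-d})}\sqrt N$ for $t=N^{1/2d}$ and integer $d$. (Logarithms are base two
unless indicated.) This exponent of $t$ is about $0.807$ for $d=2$, and it tends to $1$
as $d$ grows. They asked whether binary codes achieve $O(t^{1-\varepsilon}\sqrt N)$ for
all $t=N^\alpha$ with $\alpha\in(0,1/2)$, ideally with $\varepsilon$ independent of
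$\alpha$. Over large alphabets, Li and Wootters \cite{LW19} had reached
$O(t^{\log3-1}\sqrt N)$, where $\log 3-1\approx0.585$.

We answer this question, and our binary codes are less redundant than the
large-alphabet codes as well.

\begin{theorem}\label{thm:main}
For all integers $N$ and $t$ with $4\le t\le\sqrt N$, there is an explicit binary linear
code of length $N$ with the $t$-DRGP and redundancy
\[
K^\perp\le 2^{O(\sqrt{\log t\,\log\log t})}\cdot
\begin{cases}
\sqrt{tN} & \text{if } t\le N^{1/3},\\[2pt]
N^{2-\log3}\;t^{3\log3-4} & \text{if } N^{1/3}\le t\le N^{1/2}.
\end{cases}
\]
The implied constant is absolute.
\end{theorem}

The first factor is $t^{o(1)}$ and does not depend on $N$, so the theorem is meaningful
even when $t$ is a large constant. The second case is roughly $N^{0.415}t^{0.755}$. For
every fixed $\alpha\in(0,1/2)$ and $t=N^\alpha$, the bound is polynomially smaller than
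$t^{\log3-1}\sqrt N$; see Figure~\ref{fig:compare}. In the question of \cite{HKLW21} one
may therefore take $\varepsilon=2-\log3>0.415$ for all $\alpha$, and any
$\varepsilon<1/2$ for $\alpha\le1/3$. At $t=N^{1/4}$, for example, the redundancy falls
from $N^{0.702}$ to $N^{0.625+o(1)}$.

The construction works in any number of variables, which lets us go beyond $t=\sqrt N$.
Below, $\lambda_2=3$, $\lambda_3\approx7.236$, $\lambda_4\approx15.54,\dots$ are the
constants that govern the redundancy of lifted Reed--Solomon codes
(Theorem~\ref{thm:hppv}).

\begin{theorem}\label{thm:large}
Fix $m\ge1$. Let $\delta_m$ be the affine function with
\[
\delta_m\Big(\frac m{2m+1}\Big)=\frac{2m}{2m+1},\qquad
\delta_m\Big(\frac m{m+1}\Big)=\frac{\log\lambda_{m+1}}{m+1}.
\]
For all integers $N$ and $t=N^\alpha\ge4$ with $\frac m{2m+1}\le\alpha\le\frac m{m+1}$,
there is an explicit binary linear code of length $N$ with the $t$-DRGP and redundancy
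at most $2^{O_m(\sqrt{\log t\log\log t})}N^{\delta_m(\alpha)}$.
\end{theorem}

It is natural to ask whether $\sqrt{tN}$ is the right answer in the first case of
Theorem~\ref{thm:main}. We cannot prove this for all linear codes. We do prove it for
two classes. The first contains wedge-lifted codes, their traces, lifted Reed--Solomon
codes, and cyclic codes. The second is our own planar construction, with arbitrary
weights (Definitions~\ref{def:weighting} and~\ref{def:code}).

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item Let $G$ be an abelian group of order $N$, let $\F$ be a finite field of
characteristic two, and let $\cC\subseteq\F^G$ be a linear code that is invariant under
the translations of $G$. If $\cC$ has the $t$-DRGP with $t\le N$, then
$K^\perp\ge\frac12\sqrt{(t-1)N}$.
\item Every planar weighted wedge code of length $N$ that is built from a
$(k,t)$-weighting has $K^\perp\ge\sqrt{tN}$.
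\end{enumerate}
\end{theorem}

\paragraph{Organization}
The rest of this section compares our results with earlier ones and outlines the
construction. Section~\ref{sec:prelim} collects notation and standard facts.
Section~\ref{sec:codes} defines and analyzes weighted wedge codes.
Section~\ref{sec:inst} chooses parameters and proves Theorems~\ref{thm:main}
and~\ref{thm:large}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=18cm,y=18cm]
\draw[->] (0,.48)--(0,.82) node[above]{$\log_N K^\perp$};
\draw[->] (0,.48)--(.53,.48) node[right]{$\log_N t$};
\foreach \x/\l in {.125/8,.1667/6,.25/4,.3333/3,.5/2}
  \draw (\x,.483)--(\x,.477) node[below]{$\frac1{\l}$};
\foreach \y in {.500,.625,.667,.702,.750,.792}
  \draw (.003,\y)--(-.003,\y) node[left]{\footnotesize $\y$};
\draw[thick,dashed,blue] (0,.5)--(.273,.773)--(.5,.7925);
\node[blue,anchor=east] at (.21,.725) {\footnotesize\cite{FVY15}};
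\node[blue,anchor=south] at (.37,.785) {\footnotesize\cite{LW19} (binary)};
\foreach \x/\y in {.25/.702,.1667/.651,.125/.619,.1/.598}
  \fill[blue] (\x,\y) circle[radius=1.6pt];
\node[blue,anchor=south west] at (.25,.702) {\footnotesize\cite{HKLW21}};
\draw[thick,dashed,gray] (0,.5)--(.5,.7925);
\draw[very thick,red] (0,.5)--(.3333,.6667)--(.5,.7925);
\node[red,anchor=north west] at (.27,.635) {\footnotesize This work};
\draw[thick,dotted,red] (.3333,.6667)--(.5,.75) node[right]{\footnotesize $\sqrt{tN}$};
\draw[thick,dotted] (0,.5)--(.5,.5);
\node[anchor=south] at (.38,.5) {\footnotesize lower bound \cite{RV16,Woo16}};
\end{tikzpicture}
\caption{Redundancy of codes with the $t$-DRGP for $t\le\sqrt N$. Earlier binary codes
are in blue, the large-alphabet codes of \cite{LW19} are in gray, and the binary codes
of Theorem~\ref{thm:main} are the solid red line.}
\label{fig:compare}
\end{figure}

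\subsection{Related work}\label{sec:related}

\paragraph{Prior work on the DRGP}
After the $O(t\sqrt N)$ bound of \cite{FVY15}, binary codes were improved at $t=N^{1/4}$
by partially lifted codes \cite{FGW17}, and at each $t=N^{1/2d}$ with $d\ge2$ by
wedge-lifted codes \cite{HKLW21}. The binary form of the lifted multiplicity codes of
\cite{LW19} has redundancy about $N^{3/4}t^{0.085}$. At $t=\sqrt N$, the lifted
Reed--Solomon codes of Guo, Kopparty and Sudan \cite{GKS13} have redundancy
$N^{\log_43}\approx N^{0.792}$. We match that exponent at $t=\sqrt N$ but do not improve
it.

For larger $t$, Asi and Yaakobi \cite{AY19} used multiplicity codes, and Holzbaur,
Polyanskaya, Polyanskii, Vorobyev and Yaakobi \cite{HPPVY21} improved on this with
lifted multiplicity codes. Put $\mu=m+1-\log\lambda_{m+1}$. In $m+1$ variables and over
a large alphabet, the codes of \cite{HPPVY21} have redundancy exponent
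$\frac m{m+1}+\frac{(1-\mu)\alpha}m$ for $\alpha<\frac m{m+1}$. This line meets
$\delta_m$ at $\alpha=\frac m{m+1}$, and at $\alpha=\frac m{2m+1}$ it exceeds $\delta_m$
by $\frac{1-(m+1)\mu}{(m+1)(2m+1)}$. The excess is positive, because
$\mu\le-\log(1-2^{-m-1})$ by \cite{HPPVY21}. So the binary codes of
Theorem~\ref{thm:large} have the smaller exponent on the whole interval
$[\frac m{2m+1},\frac m{m+1})$.

\paragraph{Other notions of locality}
A $t$-PIR code \cite{FVY15} is only required to recover each \emph{message} symbol from
$t$ disjoint sets. A linear code with the $t$-DRGP is a $(t+1)$-PIR code, so our upper
bounds hold for PIR codes too. \emph{Batch codes} \cite{IKOS04} must serve any multiset
of $t$ requests from disjoint sets. For systematic linear batch codes, Li and Wootters
\cite{LW21} proved that $K^\perp=\Omega(\sqrt{tN})$. Their proof uses requests for
different symbols, and it does not apply to the DRGP. A bound of the same shape appears
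in finite geometry: Bruen and Ott \cite{BO90} showed that the incidence matrix of a
projective plane of order $n$ has $p$-rank $\Omega(n^{3/2})$.

\subsection{Our approach}

Start with one bit at each point of $\F_q^2$, choose $n$ slopes, and require the bits on
every line with one of these slopes to sum to zero. This uses $nq=n\sqrt N$ parity
checks and gives $n$ disjoint repair groups. Lifted and wedge-lifted codes improve on
this by showing that the checks they impose are linearly dependent.

We instead keep the number of checks at $nq$ and make the code longer. At each point $p$
we store a vector $w(p)\in\F_2^k$, and to each slope $c$ we assign a \emph{weight}
$\chi(c)\in\F_2^k$. A line of slope $c$ still carries a single check, which says that
the bits $\langle\chi(c),w(p)\rangle$ along it sum to zero. The length is now $N=q^2k$,
so
\begin{equation}\label{eq:idea}
K^\perp\le nq=\frac n{\sqrt k}\cdot\sqrt N .
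\end{equation}
Each line through $p$ reveals one linear function of $w(p)$. Together these $n$ values
are an encoding of $w(p)$, which is never stored, but whose symbols can be computed from
disjoint parts of the plane. If this encoding is a $t$-PIR code, then every bit of
$w(p)$ has $t$ disjoint repair groups. Each repair group is a union of lines through
$p$, that is, a \emph{wedge} in the sense of \cite{HKLW21}.

The gain comes from the fact that the inner PIR code need not have small redundancy. It
is enough that its length, its dimension and its number of recovery sets are all
$t^{1+o(1)}$, and Reed--Muller codes have this property. Then \eqref{eq:idea} reads
$K^\perp\le t^{1/2+o(1)}\sqrt N$.

The plane must have at least $n$ slopes, which forces $N\ge t^{3-o(1)}$. For smaller $N$
we take $k$ smaller than $n$, and we let the weights be traces of low-degree polynomials
in the slope. The checks then become dependent, as they do for lifted codes. We count
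the dependencies by separating the high and low bits of exponents, in the manner of
\cite{GKS13,LW19,HPPV20}.

Two earlier ideas are close to ours. Multiplicity codes \cite{KSY14} also store a vector
at each point, and a line sees a directional derivative, which is a linear function of
that vector depending on the direction. There the whole vector is recovered by
interpolation from many directions. We recover a single bit from few directions.
Composing a locally decodable inner code with an outer incidence structure is also the
theme of \cite{HOW15}, where the inner codewords are stored on the edges of an expander.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic definitions}

Throughout, $q=2^\ell$. We write $\mathbf e_z$ for the $z$th standard basis vector of
$\F_2^k$. The trace $\tr:\F_q\to\F_2$, given by $\tr(x)=\sum_{j<\ell}x^{2^j}$, is
$\F_2$-linear and onto.

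For nonnegative integers, $u\le_2e$ means that each binary digit of $u$ is at most the
corresponding digit of $e$. For vectors the relation is read coordinatewise, $|u|$
denotes the sum of the entries of $u$, and $y^u=\prod_jy_j^{u_j}$. We use Lucas's
theorem in the following form.

\begin{fact}\label{fact:lucas}
In characteristic two, $(b+y)^e=\sum_{u\le_2e}y^ub^{e-u}$.
\end{fact}

We can adjust the length of a code freely.

\begin{observation}\label{obs:length}
Suppose there is a binary linear code with the $t$-DRGP, length $N'$ and redundancy $r$.
Then for every $N$ there is one with length $N$ and redundancy at most
$\lceil N/N'\rceil r$.
\end{observation}

\begin{proof}
Take the direct sum of $\lceil N/N'\rceil$ copies of the code. Keep the codewords that
vanish outside the first $N$ coordinates, and delete the other coordinates. This removes
columns from a parity-check matrix, so its rank does not increase. The repair groups,
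intersected with $[N]$, remain disjoint repair groups.
\end{proof}

\subsection{Counting shadows}

The redundancy of our codes will be controlled by the following quantity.

\begin{definition}
For $m\ge1$ and a power of two $Q$, let $\Gamma_m(Q)$ be the set of pairs $(e,\sigma)$
such that $e\in\{0,\dots,Q-1\}^m$ and $\sigma=|u|$ for some $u\le_2e$.
\end{definition}

For $m\ge2$ we estimate its size with a known result. Theorem~\ref{thm:main} uses only
the case $m=1$, which is elementary.

\begin{theorem}[{\cite[Corollary 2, with $r=1$]{HPPV20}}]\label{thm:hppv}
Fix $n\ge2$, and let $Q\ge 2$ range over powers of two. Call
$e\in\{0,\dots,Q-1\}^n$ \emph{bad} if $|u|$ is a positive multiple of $Q-1$ for some
$u\le_2e$. The number of bad vectors is $\Theta_n(Q^{\log\lambda_n})$, where
$\lambda_n<2^n$ is the largest eigenvalue of an explicit $n\times n$ matrix. In
particular $\lambda_2=3$.
\end{theorem}

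\begin{lemma}\label{lem:gamma}
We have $|\Gamma_1(Q)|=Q^{\log3}$, and
$|\Gamma_m(Q)|=O_m(Q^{\log\lambda_{m+1}})$ for every $m$.
\end{lemma}

\begin{proof}
For $m=1$ we are counting pairs $\sigma\le_2e$, and each binary position offers three
choices. For general $m$ we may assume $Q\ge2$. Send $(e,\sigma)$ to $(a,e)$, where
$a\in\{1,\dots,Q-1\}$ satisfies $a+\sigma\equiv0\pmod{Q-1}$. If $\sigma=|u|$ with
$u\le_2e$, then $(a,u)$ shows that $(a,e)$ is bad. Since $0\le\sigma\le m(Q-1)$, the map
is at most $(m+1)$-to-one. Now apply Theorem~\ref{thm:hppv} with $n=m+1$.
\end{proof}

\section{Weighted wedge codes}\label{sec:codes}

We define the codes in Section~\ref{ssec:def}, construct good weights in
Section~\ref{ssec:subfields}, and bound the rank of the resulting parity checks in
Section~\ref{ssec:rank}.

\subsection{Definition of weighted wedge codes}\label{ssec:def}

We work in $\F_q^{m+1}=\F_q\times\F_q^m$. The line with \emph{slope} $c\in\F_q^m$ and
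\emph{intercept} $b\in\F_q^m$ is
\[
L_{c,b}=\{(x,\,b+xc):x\in\F_q\}.
\]
Each point $p$ lies on exactly one line of slope $c$, which we call $L_c(p)$. Lines of
different slopes share at most one point. For $H\subseteq\F_q^m$, the \emph{wedge}
$W_{H,p}$ is the union of the lines $L_c(p)$ with $c\in H$.

\begin{definition}[Weighting]\label{def:weighting}
A \emph{$(k,t)$-weighting} of a finite set $S$ is a map $\chi:S\to\F_2^k$ with the
following property. For each $z\in[k]$ there are pairwise disjoint sets
$H_1,\dots,H_t\subseteq S$ such that $\sum_{c\in H_j}\chi(c)=\mathbf e_z$ for all $j$.
\end{definition}

Equivalently, the vectors $\chi(c)$ are the columns of a generator matrix of a binary
linear $t$-PIR code with dimension $k$ and length $|S|$.

\begin{definition}[Weighted wedge code]\label{def:code}
Let $\chi$ be a $(k,t)$-weighting of a set $S\subseteq\F_q^m$. The \emph{weighted wedge
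code} $\cC_\chi$ consists of all $w:\F_q^{m+1}\to\F_2^k$ such that
\begin{equation}\label{eq:check}
\sum_{p\in L_{c,b}}\langle\chi(c),w(p)\rangle=0
\qquad\text{for all } c\in S \text{ and } b\in\F_q^m .
\end{equation}
We regard $\cC_\chi$ as a binary code of length $q^{m+1}k$, with coordinates indexed by
$\F_q^{m+1}\times[k]$. We call it \emph{planar} if $m=1$.
\end{definition}

\begin{proposition}\label{prop:repair}
The code $\cC_\chi$ has the $t$-DRGP, and its redundancy is at most $|S|q^m$.
\end{proposition}

\begin{proof}
There are $|S|q^m$ equations in \eqref{eq:check}, which gives the second claim. Fix a
coordinate $(p,z)$, and let $H_1,\dots,H_t$ be the sets that
Definition~\ref{def:weighting} provides for $z$. For $w\in\cC_\chi$ and each $j$,
\[
w(p)_z=\sum_{c\in H_j}\langle\chi(c),w(p)\rangle
=\sum_{c\in H_j}\ \sum_{p'\in L_c(p)\setminus\{p\}}\langle\chi(c),w(p')\rangle,
\]
where the second equality is \eqref{eq:check}. Hence
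$(W_{H_j,p}\setminus\{p\})\times[k]$ is a repair group for $(p,z)$. These $t$ sets are
pairwise disjoint, because the $H_j$ are disjoint and distinct lines through $p$ meet
only at $p$.
\end{proof}

\subsection{Weights via subfields}\label{ssec:subfields}

Our weights come from a subcode of a Reed--Muller code over a subfield $\F_B$ of $\F_q$.
We choose the subcode so that its polynomials also have low degree over $\F_q$.

\begin{lemma}\label{lem:weights}
Let $B\ge2$ be a power of two, let $q=B^d$ with $d\ge1$, and let $s=B^{d'}$ with
$0\le d'\le d$. There are an integer $k\ge s^m/(2md)^{md}$ and $m$-variate polynomials
$P_1,\dots,P_k$ over $\F_q$, of degree less than $s$ in each variable, such that
\[
\chi(c)=\big(\tr P_1(c),\dots,\tr P_k(c)\big)
\]
is a $(k,q^m/B)$-weighting of $\F_q^m$.
\end{lemma}

\begin{proof}
Let $\Delta=\lfloor(B-2)/(md)\rfloor$. Let $I$ be the set of exponent vectors
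$i=(i_1,\dots,i_m)$ whose entries have the form
\[
i_a=\sum_{g=0}^{d'-1}i_{a,g}B^g\qquad\text{with } 0\le i_{a,g}\le\Delta .
\]
Every entry is less than $s$. Put $k=|I|=(\Delta+1)^{md'}$. Since
$\Delta+1\ge(B-1)/(md)\ge B/(2md)$, we have $k\ge s^m/(2md)^{md}$. Let $\mathcal P$ be
the $\F_q$-span of the monomials with exponents in $I$.

For $u,v\in\F_q^m$, $i\in I$ and $T\in\F_B$, the identity $T^B=T$ gives
\[
(u+Tv)^i=\prod_{a,g}\big(u_a^{B^g}+T\,v_a^{B^g}\big)^{i_{a,g}} .
\]
The right side is a polynomial in $T$ of degree at most $md'\Delta\le B-2$. Since
$\sum_{T\in\F_B}T^n=0$ for $0\le n\le B-2$, it follows that
\begin{equation}\label{eq:linesum}
\sum_{T\in\F_B}P(u+Tv)=0\qquad\text{for all } P\in\mathcal P \text{ and } u,v\in\F_q^m .
\end{equation}

As $s\le q$, the monomials spanning $\mathcal P$ are linearly independent as functions
on $\F_q^m$. So there are points $c_1,\dots,c_k\in\F_q^m$ on which the members of
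$\mathcal P$ take all possible tuples of values. Fix $\theta\in\F_q$ with $\tr\theta=1$.
Choose $P_z\in\mathcal P$ with $P_z(c_z)=\theta$ and $P_z(c_{z'})=0$ for $z'\ne z$. Then
$\chi(c_z)=\mathbf e_z$. Taking traces in \eqref{eq:linesum}, we get
\[
\sum_{T\in\F_B\setminus\{0\}}\chi(c_z+Tv)=\chi(c_z)=\mathbf e_z
\qquad\text{for every } v\ne0 .
\]
The sets $\{c_z+Tv:T\in\F_B\setminus\{0\}\}$ partition $\F_q^m\setminus\{c_z\}$ into
$(q^m-1)/(B-1)\ge q^m/B$ parts, as required.
\end{proof}

\subsection{Dependencies among the checks}\label{ssec:rank}

When $s$ is much smaller than $q$, the count of checks in
Proposition~\ref{prop:repair} is far from their rank.

\begin{lemma}\label{lem:rank}
Let $s\le q=2^\ell$ be a power of two. Let $\chi(c)=(\tr P_z(c))_{z\in[k]}$ be a
weighting of $\F_q^m$, where each $P_z$ has degree less than $s$ in each variable. Then
the redundancy of $\cC_\chi$ is at most $\ell\,2^ms^{2m}\,|\Gamma_m(q/s)|$.
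\end{lemma}

\begin{proof}
Let $M$ be the matrix over $\F_q$ with rows indexed by pairs $(c,b)$, columns indexed by
pairs $(p,z)$, and entries $P_z(c)\cdot\mathbf 1[p\in L_{c,b}]$. The parity-check matrix
\eqref{eq:check} is the entrywise trace of $M$. It is therefore a sum of $\ell$
matrices, each obtained from $M$ by a field automorphism. Its rank is the same over
$\F_2$ and over $\F_q$, so this rank is at most $\ell\rank M$.

A vector in the column space of $M$ is a function of $(c,b)$ of the form
\[
\sum_{z}P_z(c)\sum_{x\in\F_q}w_z(x,\,b+xc),\qquad w_z:\F_q^{m+1}\to\F_q .
\]
Expand $P_z$ and $w_z$ in monomials. The column space then lies in the span of the
functions
\[
\Phi_{i,a,e}(c,b)=c^i\sum_{x\in\F_q}x^a(b+xc)^e,
\]
where $i\in\{0,\dots,s-1\}^m$, $a\in\{0,\dots,q-1\}$ and $e\in\{0,\dots,q-1\}^m$.

Write $e=se'+e''$, where the entries of $e'$ are less than $q/s$ and those of $e''$ are
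less than $s$. Since $s$ is a power of two, Fact~\ref{fact:lucas} gives
\[
(b+xc)^{se'}=\sum_{\sigma:\,(e',\sigma)\in\Gamma_m(q/s)}x^{s\sigma}\,G_{e',\sigma}(c,b),
\qquad\text{where}\quad
G_{e',\sigma}(c,b)=\sum_{u\le_2e',\ |u|=\sigma}c^{su}\,b^{s(e'-u)} .
\]
It also gives $c^i(b+xc)^{e''}=\sum_{v\le_2e''}x^{|v|}c^{i+v}b^{e''-v}$. Multiply these
two expansions by $x^a$ and by each other, and sum over $x$. Each power of $x$ becomes a
scalar that does not depend on $(c,b)$. Thus $\Phi_{i,a,e}$ is a linear combination of
the functions
\[
G_{e',\sigma}(c,b)\,c^{i'}b^{j},\qquad
(e',\sigma)\in\Gamma_m(q/s),\quad i'\in\{0,\dots,2s-1\}^m,\quad j\in\{0,\dots,s-1\}^m .
\]
There are at most $|\Gamma_m(q/s)|\,(2s)^ms^m$ of these, which bounds $\rank M$.
\end{proof}

\section{Instantiations}\label{sec:inst}

We now set parameters. Given $m\ge1$ and $t\ge4$, let
\[
B=2^{\lceil\sqrt{\log t\,\log\log t}\,\rceil},\qquad
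d=\min\{d:B^{md}\ge Bt\},\qquad Q=B^d,\qquad F=(2md)^{md}.
\]

\begin{observation}\label{obs:params}
We have $Q^m/B\ge t$ and $t^{1/m}\le Q\le B^2t^{1/m}$. Moreover, $F$ and $\log Q$ are at
most $B^{O_m(1)}$.
\end{observation}

\begin{proof}
The bounds on $Q$ follow from $Bt\le Q^m<B^{m+1}t$. They give
$d\le2+\log t/\log B\le3\sqrt{\log t/\log\log t}$. Hence
$\log(2md)=O_m(\log\log t)$, and $\log F=md\log(2md)=O_m(\log B)$. Finally,
$\log Q\le2\log B+\log t$ and $\log t\le B$.
\end{proof}

Since $B^{O(1)}=2^{O(\sqrt{\log t\log\log t})}$, we may ignore such factors. We prove
Theorem~\ref{thm:large} first, as it contains the second case of
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $\Lambda=\log\lambda_{m+1}$, $q_0=t^{1/m}$ and $s_0=(N/q_0^{m+1})^{1/m}$. The
hypothesis on $\alpha$ says exactly that $1\le s_0\le q_0$. Let $q=Q$, and let $s$ be
the least power of $B$ with $s\ge s_0$. Then $s\le Bs_0$, and $s\le q$ because $q$ is a
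power of $B$ with $q\ge q_0\ge s_0$.

Take $\chi$ from Lemma~\ref{lem:weights}. By Proposition~\ref{prop:repair} and
Observation~\ref{obs:params}, the code $\cC_\chi$ has the $t$-DRGP. Its length is
\[
q^{m+1}k\ge q_0^{m+1}s_0^m/F=N/F .
\]
By Lemmas~\ref{lem:rank} and~\ref{lem:gamma}, its redundancy is
$O_m(\log q\cdot s^{2m}(q/s)^\Lambda)$. Observation~\ref{obs:length} then gives a code of
length $N$ with the $t$-DRGP and redundancy at most
\[
F\cdot O_m\big(\log q\cdot s^{2m}(q/s)^\Lambda\big)
\le B^{O_m(1)}\,s_0^{2m}(q_0/s_0)^\Lambda .
\]
The quantity $\log_N\big(s_0^{2m}(q_0/s_0)^\Lambda\big)$ is an affine function of
$\alpha$. At $\alpha=\frac m{2m+1}$ we have $s_0=q_0=N^{1/(2m+1)}$, so it equals
$\frac{2m}{2m+1}$. At $\alpha=\frac m{m+1}$ we have $s_0=1$ and $q_0=N^{1/(m+1)}$, so it
equals $\frac\Lambda{m+1}$. Hence it is $\delta_m(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
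If $N^{1/3}\le t\le N^{1/2}$, apply Theorem~\ref{thm:large} with $m=1$. Here
$\delta_1(\alpha)=2-\log3+(3\log3-4)\alpha$, which is the stated bound.

Now suppose $t\le N^{1/3}$, and again take $m=1$. Lemma~\ref{lem:weights}, applied over
$\F_Q$ with $s=Q$, gives a $(k,t)$-weighting of a set of size $Q$ with
$k\ge Q/F\ge t/F$. Let $q$ be the least power of two with
$q\ge\max\{Q,\sqrt{N/k}\}$. Being a weighting does not depend on any structure of the
underlying set, so we may transfer $\chi$ to an arbitrary subset $S\subseteq\F_q$ of
size $Q$. The planar code $\cC_\chi$ has length $q^2k\ge N$. By
Proposition~\ref{prop:repair}, it has the $t$-DRGP and redundancy at most
\[
Qq\le2Q\max\big\{Q,\sqrt{FN/t}\big\}\le2B^4\sqrt F\,\max\big\{t^2,\sqrt{tN}\big\}.
\]
Since $t^3\le N$, we have $t^2\le\sqrt{tN}$. Observation~\ref{obs:length} reduces the
length to exactly $N$ without increasing the redundancy.
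\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove the two parts of Theorem~\ref{thm:lower}.

\subsection{Translation-invariant codes}

As in \cite{RV16,Woo16}, we multiply parity checks entrywise. To gain the extra factor
of $t$ we use a matrix indexed by pairs consisting of a coordinate and a check through
it, an idea suggested by the bound of Bruen and Ott \cite{BO90}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Since $\cC$ is linear, the repair groups of the coordinate $0\in G$ give dual codewords
$f_1,\dots,f_t\in\cC^\perp$ such that $f_j(0)=1$, and $f_j(x)f_{j'}(x)=0$ whenever
$j\ne j'$ and $x\ne0$. The dual code is also translation-invariant. Define a matrix $A$,
with rows and columns indexed by $[t]\times G$, by
\[
A_{(j,u),(j',v)}=f_j(v-u)\,f_{j'}(v-u).
\]

This is the entrywise product of two matrices. In the first, with entries $f_j(v-u)$,
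every row consists of $t$ copies of a dual codeword. In the second, with entries
$f_{j'}(v-u)$, every column consists of $t$ copies of a function $u\mapsto g(-u)$ with
$g\in\cC^\perp$. Each therefore has rank at most $K^\perp$, and so
$\rank A\le(K^\perp)^2$.

Let $\cC'$ be the set of entrywise squares of codewords. Squaring is an automorphism of
$\F$, so $\cC'$ is a linear space of dimension $K$. Take $w_1,\dots,w_t\in\cC$ and apply
$A$ to $(w_1^2,\dots,w_t^2)$. The $(j,u)$ entry of the result is
\[
\sum_{j'\ne j}w_{j'}(u)^2+\Big(\sum_{v\in G}f_j(v-u)\,w_j(v)\Big)^2
=\sum_{j'\ne j}w_{j'}(u)^2 .
\]
Thus $A$ acts on $(\cC')^t=\F^t\otimes\cC'$ as $(J-I)\otimes\mathrm{id}$, where $J$ is
the $t\times t$ all-ones matrix. Since $J$ has rank one, $J-I$ has rank at least $t-1$.
We conclude that
\[
(K^\perp)^2\ge\rank A\ge(t-1)K .
\]
If $K\ge N/2$, this gives the claim. Otherwise $K^\perp>N/2\ge\frac12\sqrt{(t-1)N}$.
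\end{proof}

Translating a wedge gives another wedge with the same slopes. So this bound applies to
every wedge-lifted code of \cite{HKLW21} and to its trace, whatever sets of slopes are
used to define it.

\subsection{Planar weighted wedge codes}

For subspaces $U,V\subseteq\F^S$, let $UV$ be the span of the entrywise products $uv$
with $u\in U$ and $v\in V$. The next lemma is proved by Petridis's argument for
Pl\"unnecke's inequality \cite{Pet12}, with dimension in place of cardinality; see also
\cite{Lec14}.

\begin{lemma}\label{lem:petridis}
Let $\F$ be an infinite field and $S$ a finite set. Let $U,V,V'\subseteq\F^S$ be
subspaces such that $VV'=\F^S$ and $V'$ contains the all-ones vector. Suppose that
$\dim U=k\ge1$ and that every nonzero vector of $U$ has at least $t$ nonzero entries.
Then $\dim(UV)\cdot\dim(UV')\ge kt$.
\end{lemma}

\begin{proof}
Choose a nonzero subspace $X\subseteq U$ that minimizes $\kappa=\dim(XV)/\dim X$. Then
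$\kappa\le\dim(UV)/k$, and $\dim(YV)\ge\kappa\dim Y$ for every subspace $Y\subseteq X$.
By adding multiples of the all-ones vector, we find a basis $v_1,\dots,v_n$ of $V'$ in
which no vector has a zero entry. Multiplication by each $v_j$ is then injective.

Let $V'_j$ be the span of $v_1,\dots,v_j$, with $V'_0=0$, and let
$Y_j=\{x\in X:xv_j\in XV'_{j-1}\}$. Then
\[
\dim(XV'_j)-\dim(XV'_{j-1})=\dim X-\dim Y_j .
\]
The space $Y_jVv_j$ lies in both $XVV'_{j-1}$ and $XVv_j$. Hence
\[
\dim(XVV'_j)-\dim(XVV'_{j-1})\le\dim(XV)-\dim(Y_jV)\le\kappa(\dim X-\dim Y_j).
\]
Summing over $j$ gives
$\dim(XVV')\le\kappa\dim(XV')\le\dim(UV)\dim(UV')/k$. On the other hand,
$XVV'=X\,\F^S$ contains every vector supported within the support of a fixed nonzero
$x\in X$. So its dimension is at least $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
Let $\chi$ be a $(k,t)$-weighting of $S\subseteq\F_q$, so that $N=q^2k$. We compute the
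rank of the checks over the algebraic closure $\F$ of $\F_q$.

Let $U\subseteq\F^S$ be spanned by the $k$ functions $c\mapsto\chi(c)_z$. Consider
$g(c)=\sum_z\gamma_z\chi(c)_z$ with some $\gamma_z\ne0$. For each of the $t$ disjoint
sets $H_j$ belonging to this $z$, we have $\sum_{c\in H_j}g(c)=\gamma_z$. So $g$ has at
least $t$ nonzero entries, and in particular $\dim U=k$. For $0\le e<q$, let
$V_e\subseteq\F^S$ be spanned by the functions $c\mapsto c^a$ with $a\le_2e$.

For a fixed slope $c$, the indicator functions of the lines $L_{c,b}$ span all functions
of $y+xc$. The checks of slope $c$ therefore have the same span as the functions
\[
(x,y,z)\ \longmapsto\ \chi(c)_z\,(y+xc)^e=\sum_{a\le_2e}\chi(c)_z\,c^a\,x^ay^{e-a},
\qquad 0\le e<q .
\]
The monomials $x^ay^{e-a}$, over all pairs $a\le_2e<q$, are linearly independent
functions on $\F_q^2$. So different values of $e$ contribute independently to the rank.
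The contribution of $e$ is the rank of the matrix with rows $c$, columns $(z,a)$ and
entries $\chi(c)_zc^a$. Thus
\[
K^\perp=\sum_{e=0}^{q-1}\dim(UV_e).
\]
Every $a<q$ is a sum $a'+a''$ with $a'\le_2e$ and $a''\le_2q-1-e$, so
$V_eV_{q-1-e}=\F^S$. By Lemma~\ref{lem:petridis} and the AM--GM inequality,
$\dim(UV_e)+\dim(UV_{q-1-e})\ge2\sqrt{kt}$. Summing over $e$ gives
$K^\perp\ge q\sqrt{kt}=\sqrt{tN}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Weighting the lines of a wedge by the columns of a PIR code gives binary codes with the
$t$-DRGP and redundancy $t^{1/2+o(1)}\sqrt N$ for all $t\le N^{1/3}$. It also improves
the known exponents for a wide range of larger $t$. We leave three questions open.

\begin{enumerate}
\item Does every linear code with the $t$-DRGP, for $2\le t\le N$, have redundancy
$\Omega(\sqrt{tN})$? This would make Theorem~\ref{thm:main} optimal up to $t^{o(1)}$ for
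$t\le N^{1/3}$. Theorem~\ref{thm:lower} covers only two classes, and in general we know
nothing better than $\Omega(\sqrt N+t)$.

\item Can redundancy $(tN)^{1/2+o(1)}$ be achieved for $t=N^\alpha$ with
$1/3<\alpha\le1/2$? At $\alpha=1/2$ this means lowering the exponent of \cite{GKS13}
from $0.792$ to $0.75$.

\item Can the factor $2^{O(\sqrt{\log t\log\log t})}$ be made polylogarithmic? For $N$
large relative to $t$, by \eqref{eq:idea}, it would suffice to find binary linear
$t$-PIR codes of dimension $t$ and length $t\log^{O(1)}t$.
\end{enumerate}

\end{document}
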